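\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{CLB}{Condition (LB)}
\newtheorem*{CH}{Conditions (LH) and (IH)}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Green's matrix from a mean value formula]{Global estimates for Green's matrix of elliptic systems from a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

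\begin{abstract}
We give a short, self-contained proof of the theorem of Kang and Kim that local boundedness of solutions of a divergence form elliptic system is equivalent to the global pointwise bound for its Green's matrix. Local boundedness provides a square integrable mean value kernel on each ball. Outside that ball, the Green's matrix is exactly the finite energy solution with this kernel as its source. Existence, the pointwise and energy bounds, and the relation with the adjoint all follow from this identity, without a compactness argument or an iteration. The interior H\"older hypothesis of the original equivalence is not needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Dirichlet Green's matrix of the system
\[
(Lu)^i=-D_\alpha\bigl(A^{\alpha\beta}_{ij}D_\beta u^j\bigr),\qquad i=1,\dots,m,
\]
in an arbitrary domain $\Omega\subset\bR^n$, $n\ge3$. Repeated indices are summed. The coefficients are real and measurable, need not be symmetric, and satisfy
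\[
A^{\alpha\beta}_{ij}(x)\xi^j_\beta\xi^i_\alpha\ge\nu\abs{\xi}^2,\qquad
\sum_{i,j,\alpha,\beta}\abs{A^{\alpha\beta}_{ij}(x)}^2\le\nu^{-2}
\]
for some $\nu\in(0,1]$ and all $x\in\bR^n$, $\xi\in\bR^{mn}$.

For a single equation, the estimate
\begin{equation}\label{size}
\abs{G(x,y)}\le C\abs{x-y}^{2-n}
\end{equation}
goes back to Littman, Stampacchia and Weinberger \cite{LSW} and to Gr\"uter and Widman \cite{GW}. Dolzmann and M\"uller \cite{DM} obtained it for systems with continuous coefficients in bounded $C^1$ domains. Hofmann and Kim \cite{HK} constructed the Green's matrix in any domain under an interior H\"older hypothesis. Kang and Kim \cite{KK} then proved that local boundedness of solutions up to the boundary implies \eqref{size}, and that under the H\"older hypothesis the two properties are equivalent. Davey, Hill and Mayboroda \cite{DHM} allowed lower order terms and constructed the columns of the Green's matrix from local boundedness alone. The constructions in \cite{GW,HK,DHM} replace the Dirac mass by an average over a small ball, prove estimates that are uniform in the radius, and extract a weak limit. Conlon, Giunti and Otto \cite{CGO} used a different regularization to obtain existence for almost every pole with no regularity hypothesis.

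Our aim is a proof of the Kang--Kim theorem in which no error has to be estimated away from the pole. We replace the Dirac mass at $y$ by a kernel $\Phi_{y,r}$ that reproduces the value at $y$ of every solution of the adjoint system in $\Omega\cap B_r(y)$. As in Newton's theorem on the attraction of a ball, this replacement does not change the potential outside $B_r(y)$. If $\Psi_{x,r}$ is the corresponding kernel for $L$, the result is the exact formula
\begin{equation}\label{intro}
G(x,y)=\int_\Omega\Psi_{x,r}^\top\,L^{-1}\Phi_{y,r},\qquad 2r\le\abs{x-y}.
\end{equation}
Each kernel has $L^2$ norm at most $Cr^{-n/2}$, and $L^{-1}$ contributes a factor $Cr^2$. This is \eqref{size}. Transposing \eqref{intro} gives the Green's matrix of the adjoint, and near the boundary the two kernels supply the two decay factors.

The closest earlier arguments are the following. When a Green's matrix and its representation formula are already available, the duality argument of Avellaneda and Lin \cite[Theorem~13]{AL} (see also \cite{BG}) derives \eqref{size} from one energy estimate and two local estimates. We use these same three inequalities, and that combination is theirs. The gain here is that they also produce the Green's matrix, so the separate construction disappears. Ros\'en \cite{Ro} defines a fundamental solution in the whole space by representing a bounded point evaluation; he works through the functional calculus for coefficients independent of one variable. Representing evaluations by kernels is classical \cite{Ar}, as is the use of the Hahn--Banach theorem to construct Green's functions \cite{Lax}. For scalar equations, mean value formulas are derived \emph{from} the Green's function in \cite{LSW,BH}; we go in the opposite direction. For the converse implication we keep the cutoff identity of \cite{KK}, but apply it to a finite energy solution, which removes the passage to the limit.

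The proof of the equivalence uses only the Sobolev inequality, the Lax--Milgram, Riesz and Hahn--Banach theorems, and Lebesgue's differentiation theorem. It needs no averaged Green's matrices, weak type estimates, subsequences, or iteration to lower the exponent in the local estimate.

Section~\ref{sec:not} fixes the notation. The theorems are stated in Section~\ref{sec:main}, applied in Section~\ref{sec:app}, and proved in Section~\ref{sec:proofs}. The Appendix contains a standard H\"older estimate, used only for the statements on continuity and boundary decay.

\section{Notations and Definitions}\label{sec:not}

We write $\Omega_r(x)=\Omega\cap B_r(x)$, $\Sigma_r(x)=\partial\Omega\cap B_r(x)$, $d_x=\dist(x,\partial\Omega)$ and $s\wedge t=\min(s,t)$. Matrices carry the Euclidean norm, and $\top$ denotes transposition. Unless another dependence is indicated, $C=C(n,m,\nu)$.

The space $Y^{1,2}(\Omega)$ consists of the weakly differentiable functions for which
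\[
\norm{u}_{Y^{1,2}(\Omega)}=\norm{u}_{L^{2n/(n-2)}(\Omega)}+\norm{Du}_{L^2(\Omega)}<\infty.
\]
Let $\bH$ be the closure of $C_c^\infty(\Omega)^m$ in this norm, and put
\[
a(v,u)=\int_\Omega A^{\alpha\beta}_{ij}D_\beta v^jD_\alpha u^i .
\]
The equations $Lv=f$ and $\Lt u=f$ mean that $a(v,\phi)=\int f\cdot\phi$ and $a(\phi,u)=\int f\cdot\phi$, respectively, for all test functions $\phi$.

By the Sobolev inequality and the Lax--Milgram theorem, each $f\in L^{2n/(n+2)}(\Omega)^m$ determines unique $Tf,T^*f\in\bH$ with
\[
a(Tf,w)=\int_\Omega f\cdot w=a(w,T^*f),\qquad w\in\bH .
\]
Computing $a(Tg,T^*f)$ in two ways gives
\begin{equation}\label{dual}
\int_\Omega Tg\cdot f=\int_\Omega g\cdot T^*f .
\end{equation}
Moreover $\norm{Tf}_{Y^{1,2}(\Omega)}\le C\norm{f}_{L^{2n/(n+2)}}$. Hence, if $f\in L^2$ vanishes outside a ball of radius $r$, H\"older's inequality gives
\begin{equation}\label{energy}
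\norm{Tf}_{Y^{1,2}(\Omega)}\le Cr\norm{f}_{L^2},\qquad
\norm{Tf}_{L^2(\Omega_r(x))}\le Cr^2\norm{f}_{L^2}\quad(x\in\Omega).
\end{equation}
The same holds for $T^*$. Both operators act on matrices column by column.

As in \cite{KK}, a function $u\in W^{1,2}(\Omega_r(x))^m$ \emph{vanishes on} $\Sigma_r(x)$ if it is a limit in $Y^{1,2}(\Omega_r(x))$ of functions in $C_c^\infty(\overline{\Omega_r(x)}\setminus\Sigma_r(x))^m$. In that case $\zeta u\in W^{1,2}_0(\Omega_r(x))^m\subset\bH$ for every $\zeta\in C_c^\infty(B_r(x))$. Restrictions of elements of $\bH$ vanish on $\Sigma_r(x)$.

Let $\cS_r(x)$ and $\cS^*_r(x)$ be the spaces of solutions of $Lu=0$ and of $\Lt u=0$, respectively, that lie in $W^{1,2}(\Omega_r(x))^m$ and vanish on $\Sigma_r(x)$. If $f=0$ on $\Omega_r(x)$, then $Tf$ restricts to an element of $\cS_r(x)$, and $T^*f$ to an element of $\cS_r^*(x)$. If $r<d_x$, both spaces contain the constants.

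Bounded solutions need not be continuous, so we fix a convention for point values. By the Hahn--Banach theorem there is a linear functional $\LIM$ on bounded real sequences with $\LIM\le\limsup$. If $u$ is essentially bounded near $x\in\Omega$, we set, componentwise,
\begin{equation}\label{value}
u(x)=\LIM_{k\to\infty}\frac1{\abs{B_{1/k}}}\int_{B_{1/k}(x)}u .
\end{equation}
This value is linear in $u$, depends only on $u$ near $x$, and is bounded by the $L^\infty$ norm of $u$ on any neighborhood of $x$. It is the usual value at every Lebesgue point. A reader interested only in continuous solutions can ignore \eqref{value}.

\begin{definition}[\cite{KK}]\label{def}
An $m\times m$ matrix function $G(x,y)$, defined for $x\ne y$ in $\Omega$, is a \emph{Green's matrix} of $L$ if the following hold.
\begin{enumerate}
\item[i)] For every $y\in\Omega$, $G(\cdot,y)\in W^{1,1}_{loc}(\Omega)$ and $a(G(\cdot,y)e_k,\phi)=\phi^k(y)$ for all $\phi\in C_c^\infty(\Omega)^m$ and $1\le k\le m$.
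\item[ii)] For every $y\in\Omega$ and $r>0$, $G(\cdot,y)$ belongs to $Y^{1,2}(\Omega\setminus B_r(y))$ and vanishes on $\partial\Omega$.
\item[iii)] For every bounded measurable $f$ with bounded support,
\[
T^*f(y)=\int_\Omega G(x,y)^\top f(x)\,dx\qquad\text{for a.e. }y\in\Omega .
\]
\end{enumerate}
\end{definition}

The definition allows $G(\cdot,y)$ to be changed on a null set. An estimate ``for all $x,y$'' therefore refers to a representative, and we shall construct one.

\section{Main results}\label{sec:main}

\begin{CLB}
There are $R_{max}\in(0,\infty]$ and $N_0>0$ with the following property. Let $x\in\Omega$, $0<R<R_{max}$ and $f\in L^\infty(\Omega_R(x))^m$. If $u\in W^{1,2}(\Omega_R(x))^m$ vanishes on $\Sigma_R(x)$ and solves $Lu=f$ or $\Lt u=f$, then
\[
\norm{u}_{L^\infty(\Omega_{R/2}(x))}\le N_0\bigl(R^{-n/2}\norm{u}_{L^2(\Omega_R(x))}+R^2\norm{f}_{L^\infty(\Omega_R(x))}\bigr).
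\]
We write (LB$_0$) for the weaker condition in which this is required only for $f=0$.
\end{CLB}

\begin{CH}
Condition (LH) says that there are $\mu\in(0,1]$, $N_1>0$ and $R_{max}\in(0,\infty]$ such that
\begin{equation}\label{growth}
\int_{\Omega_s(x)}\abs{Du}^2\le N_1(s/t)^{n-2+2\mu}\int_{\Omega_t(x)}\abs{Du}^2,\qquad 0<s<t\le R,
\end{equation}
whenever $x\in\Omega$, $R<R_{max}$ and $u\in\cS_R(x)\cup\cS_R^*(x)$. Condition (IH) requires \eqref{growth} only for $R<d_x\wedge R_c$, with some $R_c\in(0,\infty]$.
\end{CH}

The first theorem contains \cite[Theorems 3.3 and 3.6]{KK}.

\begin{theorem}\label{thm1}
Assume \textup{(LB$_0$)}. Then $L$ and $\Lt$ have Green's matrices $G$ and ${}^tG$ such that, for all $x\neq y$ in $\Omega$ and $0<r<R_{max}$,
\begin{gather}
\abs{G(x,y)}\le CN_0^2\,\bigl(\abs{x-y}\wedge R_{max}\bigr)^{2-n},\label{bound}\\
\norm{G(\cdot,y)}_{Y^{1,2}(\Omega\setminus B_r(y))}\le CN_0\,r^{1-n/2},\label{ybound}\\
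G(x,y)={}^tG(y,x)^\top .\label{sym}
\end{gather}
Any Green's matrix $\tilde G$ of $L$ satisfies $\tilde G(\cdot,y)=G(\cdot,y)$ a.e., for a.e.\ $y$. If \textup{(IH)} also holds, then $G$ is continuous off the diagonal, and so is the unique continuous Green's matrix.
\end{theorem}

The converse is \cite[Theorem 3.9]{KK}, here without the hypothesis (IH).

\begin{theorem}\label{thm2}
Let $G$ be a Green's matrix of $L$, and suppose that $\abs{G(x,y)}\le C_0\abs{x-y}^{2-n}$ whenever $0<\abs{x-y}<R_{max}$. Then \textup{(LB)} holds with the same $R_{max}$ and with $N_0=N_0(n,m,\nu,C_0)$.
\end{theorem}

Together, the two theorems give the equivalence.

\begin{corollary}\label{cor}
For a given $R_{max}\in(0,\infty]$, the following are equivalent: \textup{(LB)}; \textup{(LB$_0$)}; $L$ has a Green's matrix satisfying \eqref{size} for $0<\abs{x-y}<R_{max}$, with some constant.
\end{corollary}

Formula \eqref{intro} also gives decay at the boundary. Let $\partial_*\Omega$ be the closed set of those $z\in\partial\Omega$ for which $B_s(z)\setminus\Omega$ has positive $W^{1,2}$ capacity for every $s>0$. Put $\delta_x=\dist(x,\partial_*\Omega)\in(0,\infty]$. If the complement of $\Omega$ has positive measure near every boundary point, then $\delta_x=d_x$.

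\begin{theorem}\label{thm3}
Condition \textup{(LH)} implies \textup{(LB)}. Under \textup{(LH)}, for all $x\ne y$ in $\Omega$,
\begin{equation}\label{decay}
\abs{G(x,y)}\le C(\delta_x\wedge\ell)^\mu(\delta_y\wedge\ell)^\mu\,\ell^{\,2-n-2\mu},\qquad \ell=\abs{x-y}\wedge R_{max},
\end{equation}
where $C=C(n,m,\nu,\mu,N_1)$. If $\Omega$ is bounded, one may take $\ell=\abs{x-y}$, with $C$ depending also on $R_{max}/\diam\Omega$.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.13]{KK} this estimate is stated with $d_x,d_y$ in place of $\delta_x,\delta_y$. The two versions agree in all the boundary decay applications given there, but in general the change is needed. Take $L=-\Delta$ and $\Omega=\bR^n\setminus\{0\}$. The origin is removable for $W^{1,2}$ harmonic functions, so (LH) holds with $\mu=1$ and $R_{max}=\infty$. Yet $G(x,y)=c_n\abs{x-y}^{2-n}$ does not tend to zero as $d_x=\abs{x}\to0$.
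\end{remark}

\section{Applications of Main Results}\label{sec:app}

We recall two consequences from \cite{KK}, to indicate what input each one now needs.

\subsection{Scalar case}
For $m=1$, condition (LB$_0$) holds in every domain, with $R_{max}=\infty$ and $N_0=N_0(n,\nu)$, by the local boundedness theorem of De Giorgi and Moser \cite[Chapter 8]{GT}. Theorem~\ref{thm1} then gives a Green's function satisfying \eqref{size} for all $x\neq y$, with $C=C(n,\nu)$. Neither Harnack's inequality nor H\"older continuity is used.

\subsection{Perturbations of diagonal systems}
Suppose that $\abs{B_R(z)\setminus\Omega}\ge\theta\abs{B_R(z)}$ for some $\theta>0$, all $z\in\partial\Omega$ and all $R<R_a$. Let $(a^{\alpha\beta})$ be bounded, uniformly elliptic scalar coefficients. If $A^{\alpha\beta}_{ij}-a^{\alpha\beta}\delta_{ij}$ is small in $L^\infty$, in terms of $n$, $\theta$ and the ellipticity constants of $(a^{\alpha\beta})$, then (LH) holds with $R_{max}=R_a$; see \cite[Lemma 4.6]{HK} and \cite[\S4.2]{KK}. Theorem~\ref{thm3} then gives \eqref{decay} with $\delta_x=d_x$ and $\delta_y=d_y$.

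\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm1}}
All radii in this proof lie in $(0,R_{max})$. By (LB$_0$), the evaluation $u\mapsto u(y)$ on $\cS^*_r(y)$ is bounded with respect to the norm of $L^2(\Omega_r(y))$. Its norm $\kappa_r^*(y)$ is at most $N_0r^{-n/2}$. Apply the Riesz theorem to each component, in the $L^2$ closure of $\cS^*_r(y)$. This gives a matrix function $\Phi_{y,r}$, which we extend by zero outside $\Omega_r(y)$, such that
\begin{equation}\label{mean}
u(y)=\int_\Omega\Phi_{y,r}^\top u\quad\text{for }u\in\cS_r^*(y),\qquad
\norm{\Phi_{y,r}}_{L^2}\le\sqrt m\,\kappa^*_r(y).
\end{equation}
Define $\Psi_{x,r}$ and $\kappa_r(x)\le N_0r^{-n/2}$ in the same way from $\cS_r(x)$.

\smallskip
\emph{Step 1. Definition of $G$.}
Fix $y$ and put $G_r=T\Phi_{y,r}$. By \eqref{energy},
\begin{equation}\label{Gr}
\norm{G_r}_{Y^{1,2}(\Omega)}\le CN_0r^{1-n/2}.
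\end{equation}
Let $f$ be bounded, with bounded support, and zero on $\Omega_r(y)$. For $s\le r$ we have $T^*f\in\cS_s^*(y)$, so \eqref{dual} and \eqref{mean} give
\begin{equation}\label{shell}
\int_\Omega G_s^\top f=\int_\Omega\Phi_{y,s}^\top T^*f=T^*f(y).
\end{equation}
The right side does not depend on $s$. Hence $G_s=G_r$ a.e.\ outside $B_r(y)$, and we may define
\begin{equation}\label{defG}
G(\cdot,y)=G_r\quad\text{on }\Omega\setminus B_r(y),\ \text{for every }r .
\end{equation}
The columns of $G_r$ lie in $\bH$, so \eqref{Gr} proves property ii) and \eqref{ybound}.

\smallskip
\emph{Step 2. The pointwise bound.}
Let $x\neq y$ and $2r\le\abs{x-y}$. The balls $B_r(x)$ and $B_r(y)$ are disjoint. Thus $G(\cdot,y)=G_r$ on $\Omega_r(x)$, and the columns of $G_r$ belong to $\cS_r(x)$. In particular $G(\cdot,y)$ is bounded near $x$, and we take $G(x,y)$ to be its value \eqref{value}. The mean value formula at $x$ gives
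\begin{equation}\label{formula}
G(x,y)=\int_\Omega\Psi_{x,r}^\top\,T\Phi_{y,r}.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{energy},
\begin{equation}\label{product}
\abs{G(x,y)}\le Cr^2\kappa_r(x)\,\kappa_r^*(y)\le CN_0^2r^{2-n}.
\end{equation}
The choice $r=\frac12(\abs{x-y}\wedge R_{max})$ proves \eqref{bound}. The same construction for $\Lt$ gives ${}^tG(y,x)=\int_\Omega\Phi_{y,r}^\top T^*\Psi_{x,r}$. By \eqref{dual} this is the transpose of \eqref{formula}, which proves \eqref{sym}.

\smallskip
\emph{Step 3. Properties \textup{i)} and \textup{iii)}.}
The difference $G_{r/2}-G_r$ vanishes outside $B_r(y)$. By \eqref{Gr} and H\"older's inequality,
\[
\norm{G_{r/2}-G_r}_{W^{1,1}(\Omega)}\le CN_0(r^2+r).
\]
Summing over the radii $2^{-k}r$ shows that $G(\cdot,y)-G_r$ belongs to $W^{1,1}(\Omega)$, with norm at most $CN_0(r^2+r)$.

For $r<d_y$ we may apply \eqref{mean} to constants. Hence, for any $w\in L^2_{loc}(\Omega)^m$,
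\[
\Bigl|\int_\Omega\Phi_{y,r}^\top w-w(y)\Bigr|
=\Bigl|\int_\Omega\Phi_{y,r}^\top\bigl(w-w(y)\bigr)\Bigr|
\le CN_0\Bigl(r^{-n}\int_{B_r(y)}\abs{w-w(y)}^2\Bigr)^{1/2}.
\]
The right side tends to zero with $r$ at every $y$ if $w$ is continuous, and at a.e.\ $y$ in general. Now let $r\to0$ in the two identities
\[
a(G_re_k,\phi)=e_k\cdot\int_\Omega\Phi_{y,r}^\top\phi,\qquad
\int_\Omega G_r^\top f=\int_\Omega\Phi_{y,r}^\top T^*f .
\]
The first gives i) and the second gives iii). Thus $G$ is a Green's matrix of $L$, and likewise ${}^tG$ is one of $\Lt$.

\smallskip
\emph{Step 4. Uniqueness and continuity.}
Apply iii) to the countably many functions $f=1_Qe_k$, where $Q\Subset\Omega$ is a cube with rational vertices. For a.e.\ $y$, the locally integrable function $\tilde G(\cdot,y)-G(\cdot,y)$ has integral zero over every such cube, so it vanishes a.e. More precisely, \eqref{shell} shows that $\tilde G(\cdot,y)=G(\cdot,y)$ a.e.\ for \emph{each} pole $y$ at which $\tilde G$ represents $T^*f(y)$ for all the functions $f$ in iii) that vanish near $y$.

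Suppose that (IH) holds, and let $x_0\ne y_0$. For $y$ near $y_0$, the columns of $G(\cdot,y)$ solve $Lu=0$ in a fixed ball about $x_0$, and they are uniformly bounded there by \eqref{bound}. By Lemma~\ref{holder} they are uniformly H\"older continuous near $x_0$. By \eqref{sym} the same is true in the second variable. Hence $G$ is continuous at $(x_0,y_0)$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $x$, $R$, $u$ and $f$ be as in (LB). Fix $z\in\Omega_{R/2}(x)$ and put $\rho=R/10$. From now on all balls are centered at $z$, and $C$ may depend on $C_0$. The ball $B_{5\rho}$ lies in $B_R(x)$ and has diameter $R<R_{max}$.

If $g$ is bounded and vanishes outside $\Omega_{5\rho}$, then
\begin{equation}\label{riesz}
\abs{T^*g(p)},\ \abs{Tg(p)}\le C_0\int_\Omega\abs{p-q}^{2-n}\abs{g(q)}\,dq\qquad\text{for a.e. }p\in\Omega_{5\rho}.
\end{equation}
For $T^*$ this follows from iii). For $T$ it then follows from \eqref{dual} and Tonelli's theorem. We use nothing else about $G$, so by symmetry we may assume that $\Lt u=f$.

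Let $g$ be bounded and zero outside $\Omega_\rho$, with $\norm{g}_{L^1}\le1$, and put $v=Tg$. Set $E=\Omega_{4\rho}\setminus B_{3\rho}$ and $E'=\Omega_{5\rho}\setminus B_{2\rho}$. By \eqref{riesz},
\begin{equation}\label{v}
\norm{v}_{L^1(\Omega_{5\rho})}\le C\rho^2,\qquad \norm{v}_{L^2(E')}\le C\rho^{2-n/2}.
\end{equation}
Take $\eta\in C_c^\infty(B_{5\rho}\setminus\overline{B_{2\rho}})$ with $0\le\eta\le1$, $\eta=1$ on $E$ and $\abs{D\eta}\le C/\rho$. Testing the equations for $v$ and $u$ with $\eta^2v$ and $\eta^2u$ gives the Caccioppoli inequalities
\[
\rho\norm{Dv}_{L^2(E)}\le C\norm{v}_{L^2(E')},\qquad
\rho\norm{Du}_{L^2(E)}\le C\bigl(\norm{u}_{L^2(E')}+\rho^2\norm{f}_{L^2(E')}\bigr).
\]
Next take $\zeta\in C_c^\infty(B_{4\rho})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{3\rho}$ and $\abs{D\zeta}\le C/\rho$. We have $a(v,\zeta u)=\int g\cdot u$ and $a(\zeta v,u)=\int\zeta f\cdot v$. Subtracting,
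\[
\int_\Omega g\cdot u=\int_\Omega\zeta f\cdot v+\int_EA^{\alpha\beta}_{ij}\bigl(u^iD_\alpha\zeta\,D_\beta v^j-v^jD_\beta\zeta\,D_\alpha u^i\bigr).
\]
The Caccioppoli inequalities and \eqref{v} now yield
\begin{align*}
\Bigl|\int_\Omega g\cdot u\Bigr|
&\le\norm{f}_{L^\infty}\norm{v}_{L^1(\Omega_{5\rho})}+C\rho^{-2}\norm{v}_{L^2(E')}\bigl(\norm{u}_{L^2(E')}+\rho^2\norm{f}_{L^2(E')}\bigr)\\
&\le C\bigl(R^{-n/2}\norm{u}_{L^2(\Omega_R(x))}+R^2\norm{f}_{L^\infty(\Omega_R(x))}\bigr).
\end{align*}
The supremum of the left side over $g$ is $\norm{u}_{L^\infty(\Omega_\rho(z))}$. Since $z\in\Omega_{R/2}(x)$ was arbitrary, (LB) follows. \qed

\subsection{Proof of Theorem \ref{thm3}}
Here $C$ may depend on $\mu$ and $N_1$. Let $r<R_{max}$, and let $u\in\cS_r(x)\cup\cS^*_r(x)$ be extended by zero outside $\Omega$. On $B_{r/2}(x)$, the function $\abs{u}$ is bounded by its average plus its oscillation. Lemma~\ref{holder} therefore gives (LB$_0$), and Corollary~\ref{cor} gives (LB).

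The continuous representative of $u$ vanishes at every $z\in\partial_*\Omega\cap B_{r/2}(x)$. Indeed, in $B_{r/2}(x)$ the function $u$ coincides with an element $\zeta u$ of $W^{1,2}_0(\Omega)^m$. The quasicontinuous representative of such an element is zero quasi-everywhere outside $\Omega$, and quasicontinuous functions that agree a.e.\ in an open set agree quasi-everywhere there \cite[Chapter 4]{HKM}. Hence $z$ is a limit of zeros of $u$.

If $\delta_x<r/2$, compare $u(x)$ with $u(z)=0$ at a nearest point $z\in\partial_*\Omega$, using Lemma~\ref{holder}. Otherwise use (LB$_0$). In both cases,
\[
\kappa_r(x),\ \kappa_r^*(x)\le C(\delta_x\wedge r)^\mu\, r^{-n/2-\mu}.
\]
Inserting this bound, at $x$ and at $y$, in the first inequality of \eqref{product} with $r=\ell/2$ proves \eqref{decay}. The last assertion follows from
\[
\bigl(1\wedge(R_{max}/\diam\Omega)\bigr)\abs{x-y}\le\ell\le\abs{x-y}.
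\]
This completes the proof. \qed

\section{Appendix}

We use Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo} in the following form. Suppose that $w\in W^{1,2}(B_{3r/4}(x))$, $0<\mu\le1$, and
\[
\int_{B_s(z)}\abs{Dw}^2\le M^2s^{n-2+2\mu}\qquad\text{for }z\in B_{r/2}(x),\ 0<s<r/16 .
\]
Then $w$ has a representative with $[w]_{C^\mu(B_{r/2}(x))}\le C(n,\mu)M$.

\begin{lemma}\label{holder}
Assume either \textup{(LH)} and $r<R_{max}$, or \textup{(IH)} and $r<d_x\wedge R_c$. Let $u\in\cS_r(x)\cup\cS_r^*(x)$ be extended by zero outside $\Omega$. Then
\[
[u]_{C^\mu(B_{r/2}(x))}\le C(n,m,\nu,\mu,N_1)\,r^{-n/2-\mu}\norm{u}_{L^2(\Omega_r(x))}.
\]
\end{lemma}

\begin{proof}
The extension belongs to $W^{1,2}(B_{3r/4}(x))^m$, and its gradient is zero a.e.\ outside $\Omega$. Let $z\in B_{r/2}(x)$ and $s<r/16$. If $B_s(z)$ does not meet $\Omega$, then $Du=0$ a.e.\ in $B_s(z)$. Otherwise choose $z'\in\Omega\cap B_s(z)$, so that
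\[
B_s(z)\subset B_{2s}(z')\subset B_{r/8}(z')\subset B_{3r/4}(x).
\]
By \eqref{growth} at $z'$ and Caccioppoli's inequality,
\[
\int_{B_s(z)}\abs{Du}^2\le C(s/r)^{n-2+2\mu}\int_{\Omega_{3r/4}(x)}\abs{Du}^2
\le Cs^{n-2+2\mu}r^{-n-2\mu}\norm{u}_{L^2(\Omega_r(x))}^2 .
\]
Morrey's theorem now gives the result.
\end{proof}

\end{document}
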